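\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[$S_n$-permutation orbifolds of Virasoro vertex algebras]{A linear Noether bound for $S_n$-permutation orbifolds of Virasoro vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\V_c$ be the universal Virasoro vertex operator algebra. For every $n\ge3$ and all but finitely many $c$, we prove that $(\V_c^{\otimes n})^{S_n}$ is strongly generated in weights below $14n$. A generator of weight $2n+6$ is always needed, so the order of growth is optimal. We also give a polynomial bound valid for every $c$ and every subgroup of $S_n$, and we transfer the bounds for $S_n$ to other vertex operator algebras. For $n=3$ we show that the generic type is $(2,4,6^2,8^2,9,10^2,11,12^2)$, with one generator fewer than was stated by Milas, Penn and Sadowski.
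\end{abstract}

\maketitle

\section{Introduction}

Noether's theorem bounds the degrees of the generators of the invariant ring of a finite group. Analogous bounds for orbifolds of vertex algebras are much harder to find. Classical invariant theory provides infinitely many strong generators, and only quantum corrections can remove the superfluous ones. For permutation orbifolds these corrections have been computed one rank at a time \cite{MPSh,MPS1,MPS2,MP}.

We first fix some notation. All vertex operator algebras are of CFT type, so $V=\CC\vac\oplus V_+$ with $V_+=\bigoplus_{N>0}V_N$. We write $V(n)=(V^{\otimes n})^{S_n}$, and $\V_c$ is the universal Virasoro vertex operator algebra of central charge $c$. Let $g_N(V)$ be the number of vectors of weight $N$ in a minimal strong generating set of $V$, and put
$$\beta(V)=\sup\{N: g_N(V)\neq0\}.$$

Milas, Penn and Sadowski showed that $\V_c(2)$ is of type $(2,4,6,8)$ for $c\ne\frac{256}{47}$ \cite{MPS1}. The main theorem of \cite{MPS2} states that $\V_c(3)$ is of type $(2,4,6^2,8^2,9,10^2,11,12^3)$ for generic $c$, that is, outside a countable set. Riesen \cite{R} has since proved that $\beta(V^G)<\infty$ whenever $V$ is simple, $\beta(V)<\infty$ and $G$ is finite. Gu and Sun \cite{GS} reduced the $C_2$-cofiniteness of permutation orbifolds to one relation in $\V_c$, which they verified by computer for five tensor factors. We know of no earlier bound on $\beta(\V_c(n))$ that is polynomial in $n$. Here we determine its order of growth for generic $c$. Throughout, $n\ge3$.

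The plan is the following. Section 2 collects some facts about filtrations. In Section 3 we show that $\beta(V(n))$ is controlled by the quadratic Virasoro generators alone. In Section 4 we analyze these at $c=-2$, where symplectic fermions are available. Together with the results of Sections 5 and 6, this gives our main theorem.

\begin{thm}\label{main}
There is a finite set $E_n$ of algebraic numbers, with $-2\notin E_n$, such that
$$2n+6\le\beta(\V_c(n))\le 14n-3\qquad\text{for all }c\notin E_n.$$
The lower bound holds for every $c$. Moreover, for every $c$ and every $N\le 2n+5$, we have $g_N(\V_c(n))=\gamma_N$, where
$$\sum_N\gamma_Nq^N=\sum_{k=1}^n\frac{q^{2k}}{\prod_{i=2}^k(1-q^i)}.$$
\end{thm}

Section 5 deals with arbitrary central charge, including $c=0$ and the other values for which $\V_c$ is not simple.

\begin{thm}\label{allc}
For every $c\in\CC$ and every subgroup $G\subset S_n$,
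$$\beta\big((\V_c^{\otimes n})^G\big)\le 24\,n^4(n+1)^3.$$
\end{thm}

In the same section we pass from $\V_c$ to other vertex operator algebras.

\begin{thm}\label{general}
Let $V$ be a vertex operator algebra of central charge $c$, not necessarily simple, with $\beta(V)<\infty$. Then
$$\beta(V(n))\le n\beta(V)+8\beta(\V_c(n)).$$
If $c\notin E_n$, or if $\alpha_{(1)}\alpha\ne0$ for some $\alpha\in V_1$, then $\beta(V(n))\le(\beta(V)+112)\,n$.
\end{thm}

The last case covers Heisenberg and lattice vertex operator algebras, and affine ones at any nonzero noncritical level. Finally, in Section 6 we count generators of low weight and return to $n=3$.

\begin{thm}\label{three}
For all but finitely many $c$, the orbifold $(\V_c^{\otimes3})^{S_3}$ is of type
$$(2,4,6^2,8^2,9,10^2,11,12^2).$$
\end{thm}

Thus the generating set of \cite{MPS2} is not minimal. For Theorem \ref{three} we take from that paper the fact that generically no generator of weight above $12$ is needed. The other theorems are independent of it. We do not determine $E_n$, we do not prove a linear bound for $\V_c(n)$ when $c\in E_n$, and we do not expect the constant $14$ to be sharp.

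\section{Notation and preliminary results}

We write $Y(a,z)=\sum a_{(j)}z^{-j-1}$, $Y(\omega,z)=L(z)=\sum L(j)z^{-j-2}$ and $\partial=L(-1)$. For a vertex operator algebra $A$, let $D^p=D^p(A)$ be the span of the words
$$x^1_{(-m_1)}\cdots x^s_{(-m_s)}\vac,\qquad x^i\in A_+,\quad m_i\ge1,\quad m_1+\dots+m_s\ge p.$$
Then $D^1=A_+$ and $\partial D^p\subset D^{p+1}$. The space $D^2$ is Li's $C_1(A)$, spanned by $\partial A$ and the products $a_{(-1)}b$ with $a,b\in A_+$. Homogeneous vectors in $A_+$ strongly generate $A$ if and only if they span $A_+/D^2$, and in that case the ordered words in them span $A$ \cite{Li1}. Hence $g_N(A)=\dim(A_+/D^2)_N$.

A word in minimal generators has weight at most $\beta(A)\sum m_i$. Therefore
\begin{equation}\label{deep}
A_N\subset D^p\qquad\text{for }N>(p-1)\beta(A).
\end{equation}

\begin{lem}\label{modes}
For $b\in A_+$ and $j\in\ZZ$ we have $b_{(j)}D^p\subset D^{p-j}$.
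\end{lem}

\begin{proof}
For $j<0$ this is the definition. For $j\ge0$ we use induction on the length of a word $x_{(-m)}u$, with $u\in D^{p-m}$ and $b,x$ homogeneous. We have
$$b_{(j)}x_{(-m)}u=x_{(-m)}b_{(j)}u+\sum_{i=0}^j\binom ji(b_{(i)}x)_{(j-m-i)}u.$$
By induction, the first term and the terms with $b_{(i)}x\in A_+$ lie in $D^{p-j}$. If $b_{(i)}x$ has weight zero, then $i\ge1$, and the term vanishes unless $m=j+1-i\le j$. In that case it is a multiple of $u\in D^{p-j}$.
\end{proof}

For $a\in V$, let $a^{(i)}\in V^{\otimes n}$ be $a$ placed in the $i$-th factor, and put $\tr a=\sum_ia^{(i)}$. Then
\begin{equation}\label{trace}
(\tr a)_{(j)}\tr b=\tr(a_{(j)}b)\qquad(j\ge0).
\end{equation}
Fix minimal strong generators of $V$. Let $F_p$ be the span of the words $u^1_{(-m_1)}\cdots u^k_{(-m_k)}\vac$ in these generators with $\sum\wt u^i\le p$. The associated graded space $\gr V$ is a commutative differential algebra, with product induced by $a_{(-1)}b$ \cite{Li1}. The next lemma is standard (cf. \cite{A,MPS1}).

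\begin{lem}\label{weyl}
If $w\in F_p$ is a word as above with $k>n$, then $\tr w\in D^2(V(n))+\tr F_{p-1}$. The traces of the words with $1\le k\le n$ span $V(n)_+/D^2$.
\end{lem}

\begin{proof}
For the induced filtration, $\gr V(n)=((\gr V)^{\otimes n})^{S_n}$. By Weyl's theorem on multisymmetric functions this algebra is generated by traces. By the polarized Newton identities, the trace of a product of more than $n$ elements is a sum of products of at least two traces. Such products lift to $D^2$, and both claims follow by induction on $p$.
\end{proof}

\begin{defn}
Let $N>0$. A functional $\phi$ on $V_N$, extended by zero to $V$, is \emph{admissible} if $\phi=f\circ\tr$ for a functional $f$ on $V(n)_N$ that vanishes on $D^2$.
\end{defn}

By Lemma \ref{weyl}, $g_N(V(n))\neq0$ exactly when there is a nonzero admissible functional on $V_N$. An admissible $\phi$ vanishes on $\partial V$. By Lemma \ref{modes} and \eqref{trace}, $\phi\circ a_{(0)}$ is again admissible (or zero) for every homogeneous $a\in V_+$.

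\section{The orbifold subalgebra $(V^{\otimes n})^{S_n}$}

Put $X_j=L(2-j)\omega\in V_j$, so that $Y(\omega,t)\omega=\sum_jX_jt^{j-4}$. In this section we prove the following reduction.

\begin{prop}\label{reduction}
Let $p=3$ if $V_1=0$, and $p=5$ otherwise. Suppose that $J\ge4$ and that $\tr X_j\in D^p(V(n))$ for all $j>J$. Then
$$\beta(V(n))\le n\beta(V)+2J-7.$$
\end{prop}

Nonnegative modes are used to propagate decoupling relations in \cite{L,CL,MPS2}, and a relation for $\omega$ is propagated to all of $V$ in \cite{GS}. We combine this idea with an estimate for multiplicities of zeros.

\subsection{Quadratic generators}
Let $\phi$ be admissible on $V_N$. For homogeneous $a,b$, the series $\phi(Y(a,t)b)$ is a multiple of $t^{N-\wt a-\wt b}$. Since $\phi\circ\partial=0$,
\begin{equation}\label{twopoint}
\begin{gathered}
\phi(Y(a,t)b)=\phi(Y(b,-t)a),\\
\phi(Y(\partial a,t)b)=-\phi(Y(a,t)\partial b)=\tfrac{d}{dt}\phi(Y(a,t)b).
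\end{gathered}
\end{equation}
In particular $\phi(Y(a,t)b)$ is constant if $a$ or $b$ is the vacuum. For $a\in V_h$, skew symmetry gives
\begin{equation}\label{onomega}
a_{(0)}\omega=(h-1)\partial a+\cdots,\qquad a_{(1)}\omega=ha+\cdots,
\end{equation}
where the dots are iterated derivatives of vectors of weight less than $h$. For $h=1$ we have exactly $a_{(0)}\omega=0$, $a_{(1)}\omega=a$ and $a_{(2)}\omega\in\CC\vac$. We also use the commutator formula
\begin{equation}\label{comm}
a_{(j)}Y(u,t)v=\sum_{i=0}^j\binom jit^{j-i}Y(a_{(i)}u,t)v+Y(u,t)a_{(j)}v\qquad(j\ge0).
\end{equation}

\begin{lem}\label{growth}
Under the hypotheses of Proposition \ref{reduction}, for every admissible $\phi$ and all $a,b\in V$,
$$\text{\rm(i) }\deg_t\phi(Y(\omega,t)b)\le J-4,\qquad\text{\rm(ii) }\deg_t\phi(Y(a,t)b)\le J-3.$$
\end{lem}

\begin{proof}
Let $j>J$. By Lemma \ref{modes} and \eqref{trace}, $\phi$ vanishes on all $b_{(1)}X_j$. If $V_1\neq0$, it also vanishes on all $b_{(2)}X_j$ and $a_{(1)}b_{(2)}X_j$.

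(i) Suppose the bound fails. Choose $b$ of least weight $h$ with $\phi(Y(\omega,t)b)\ne0$, normalized so that this series is $t^d$. Then $d\ge J-3\ge1$, and so $h\ge1$. By minimality and \eqref{twopoint}, the dots in \eqref{onomega} do not contribute below. Hence
$$\phi\big(b_{(1)}Y(\omega,t)\omega\big)=\Big((-1)^d\big((h-1)d+h\big)+h\Big)t^d.$$
For $h\ge2$ the coefficient is nonzero for either parity of $d$. Thus $\phi(b_{(1)}X_{d+4})\ne0$, a contradiction. For $h=1$, \eqref{comm} gives
\begin{equation}\label{wtone}
b_{(2)}Y(\omega,t)\omega\in2t\,Y(b,t)\omega+\CC\omega .
\end{equation}
Thus $\phi(b_{(2)}X_{d+5})=\pm2$, again a contradiction.

(ii) Suppose the bound fails. Choose $a,b$ with $\wt a+\wt b$ least such that $\phi(Y(a,t)b)\neq0$. By \eqref{twopoint} we may assume that this series is $t^d$ with $d\ge J-2$, and that $h=\wt a\ge\wt b\ge1$. By minimality,
$$\phi\big(a_{(0)}Y(\omega,t)b\big)-\phi\big(Y(\omega,t)a_{(0)}b\big)=(h-1)\,d\,t^{d-1}.$$
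By (i), applied to $\phi\circ a_{(0)}$ and to $\phi$, the left side has degree at most $J-4<d-1$. Hence $a,b\in V_1$. Then
$$a_{(1)}Y(b,t)\omega\in Y(b,t)a+t\,Y(a_{(0)}b,t)\omega+\CC\omega.$$
Under $\phi$ the first term gives $(-t)^d$, and by (i) the others have degree at most $J-3<d$. Now \eqref{wtone} gives $\phi(a_{(1)}b_{(2)}X_{d+5})=\pm2$, a contradiction.
\end{proof}

\subsection{Generators of higher degree}
We need the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, in the following case. If $P\in\CC[z_1,\dots,z_k]$ is nonzero, then
\begin{equation}\label{SZ}
\sum_{x\in\{0,1\}^k}\operatorname{mult}_xP\le2^{k-1}\deg P.
\end{equation}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $\phi\neq0$ be admissible on $V_N$. Let $r$ be least with $\phi(F_r)\ne0$, and let $\bar\phi$ be the induced functional on $F_r/F_{r-1}$. By Lemma \ref{weyl} there are generators $u^1,\dots,u^k$ of total weight $r$, with $k\le n$, such that
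$$P(z)=\bar\phi\big((e^{z_1\partial}u^1)\cdots(e^{z_k\partial}u^k)\big)\ne0.$$
This polynomial is homogeneous of degree $N-r\ge N-n\beta(V)$.

For $S\subset\{1,\dots,k\}$ let $1_S$ be its indicator vector, and put $d_S=\deg_tP(z+t1_S)$. The substitution applies $e^{t\partial}$ to the product of the factors indexed by $S$. So each coefficient of $t^j$ is a polynomial in $z$ with coefficients of the form $\phi(a_{(-j-1)}b)$. Lemma \ref{growth} gives $d_S\le J-3$, and clearly $d_\emptyset=0$. By homogeneity, $\operatorname{mult}_{1_S}P=\deg P-d_S$. Now \eqref{SZ} yields
$$2^{k-1}\deg P\le\sum_Sd_S<2^k(J-3),$$
so $\deg P\le2J-7$.
\end{proof}

\section{The orbifold for $c=-2$ and symplectic fermions}

Let $U=\CC^{2n}$ with a symplectic form. The symplectic fermion algebra $\A$ is freely generated by odd fields $u\in U$ of weight one, with $u(z)v(w)\sim\langle u,v\rangle(z-w)^{-2}$. As a vector space it is the exterior algebra on $\bigoplus_{j\ge0}\partial^jU$, and its conformal vector $\omega$ spans the invariants in $\Lambda^2U$. Put $\W=\A^{Sp(2n)}$. We use two known results.
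\begin{itemize}
\item $\W$ is freely generated by vectors $w^1,\dots,w^n$ of weights $2,4,\dots,2n$ \cite{CL}.
\item $\A=\bigoplus_\lambda U_\lambda\otimes M_\lambda$, where $U_\lambda$ is the irreducible $Sp(2n)$-module of highest weight $\lambda$, and the $M_\lambda$ are pairwise nonisomorphic irreducible $\W$-modules \cite{KR,DLM} (see also \cite{CL}).
\end{itemize}
In rank one the first result identifies the invariants with $\V_{-2}$. Therefore
$$\W\subset\V_{-2}(n)=\A^H,\qquad H=Sp(2)^n\rtimes S_n.$$
Following the strategy of \cite{L,CL}, we study $\A^H$ as a $\W$-module.

For a $\W$-module $M$, let $C(M)$ be the span of $a_{(-1)}M$ over $a\in\W_+$. By the iterate formula, $C(M)=\sum_{i}\sum_{m\ge1}w^i_{(-m)}M$. The operator $\partial$ acts on $\overline M=M/C(M)$. We shall determine $\overline M_\lambda$ exactly.

\subsection{Characters}
Put $\rho=(n,\dots,1)$, $\rho^\vee=(n-\frac12,\dots,\frac12)$ and
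$$\Delta_\lambda=\tfrac12\big(|\lambda+\rho|^2-|\rho|^2\big),\qquad\chi_\lambda(q)=q^{\Delta_\lambda}\operatorname{Tr}_{U_\lambda}q^{\rho^\vee}.$$
Characters are taken without the factor $q^{-c/24}$.

\begin{lem}\label{char}
We have $\ch M_\lambda=\chi_\lambda\ch\W$. Moreover $\dim\overline M_\lambda\ge\dim U_\lambda$, and equality implies $\ch\overline M_\lambda=\chi_\lambda$.
\end{lem}

\begin{proof}
Write $[y]=q^{-y}-q^y$ and $\theta_r=q^{r^2/2}[r/2]$. The Jacobi triple product identity gives
$$(x-x^{-1})\prod_{m\ge1}(1+xq^m)(1+x^{-1}q^m)=\frac1{(q;q)_\infty}\sum_{r\in\ZZ}\theta_rx^r.$$
Up to a constant, the Weyl denominator of $Sp(2n)$ is $\prod_i(x_i-x_i^{-1})\det(x_i^j+x_i^{-j})$, where $1\le i\le n$ and $0\le j<n$. Put $l=\lambda+\rho$. Then $\ch M_\lambda$ equals $\det(\theta_{l_i-j}+\theta_{l_i+j})$ times a factor independent of $\lambda$. Now
$$\theta_{l_i-j}+\theta_{l_i+j}=q^{(l_i^2+j^2)/2}\Big(q^{j/2}\big[l_i(j+\tfrac12)\big]-q^{-j/2}\big[l_i(j-\tfrac12)\big]\Big).$$
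By column operations, $\ch M_\lambda$ equals $q^{|l|^2/2}\det\big([l_i(j+\frac12)]\big)$ times a factor independent of $\lambda$. Dividing by the case $\lambda=0$ and using the Weyl character formula gives the first claim.

For Li's decreasing filtration \cite{Li2}, the associated graded space of $M_\lambda$ is a module over the polynomial ring $R=\CC[\partial^jw^i]$, generated by $M_\lambda/C_2(M_\lambda)$. By the graded Nakayama lemma it is a quotient of $R\otimes\overline M_\lambda$. Also $\ch R=\ch\W$.

Suppose that $\overline M_\lambda$ is finite dimensional. If the kernel of this quotient map is zero, then $\ch\overline M_\lambda=\chi_\lambda$. Otherwise the kernel contains a free graded $R$-module of rank one, so $\chi_\lambda(q)\le\ch\overline M_\lambda(q)-q^s$ for some $s$ and all $0<q<1$. Letting $q\to1$ gives $\dim U_\lambda<\dim\overline M_\lambda$.
\end{proof}

\subsection{The action of $\partial$}
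Let $M_\square$ be the multiplicity space of $U$.

\begin{lem}\label{vector}
The operator $\partial$ acts on $\overline M_\square$ as one Jordan block of size $2n$.
\end{lem}

\begin{proof}
By the first fundamental theorem for $Sp(2n)$, the $U$-isotypic part of the exterior algebra is generated over the invariants by $\bigoplus_j\partial^jU$. The $(-1)$-product agrees with the exterior product up to terms of lower degree. Hence $U\otimes\overline M_\square$ is spanned by the vectors $\partial^ju$ with $u\in U$.

Let $\omega^k\in\W$ be the $k$-th exterior power of $\omega$. We have $u_{(1)}\omega^k=k\,u\omega^{k-1}$, and the other nonnegative modes of $u$ kill $\omega^k$. Skew symmetry gives
$$(\omega^k)_{(-1)}u=u\omega^k+\tfrac k2\,\partial^2(u\omega^{k-1}).$$
Thus $u\omega^n\equiv(-\frac12)^nn!\,\partial^{2n}u$ modulo $C(\A)$. But $u\omega^n\in\Lambda^{2n+1}U=0$. So $\overline M_\square$ is a cyclic $\CC[\partial]$-module of dimension at most $2n$, and Lemma \ref{char} gives equality.
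\end{proof}

Let $e\in\mathfrak{sp}_{2n}$ be a principal nilpotent element with $[\rho^\vee,e]=e$. The proof of the next result refines Nahm's inequality for fusion products \cite{N} (see also \cite{Mi}) by keeping track of $\partial$.

\begin{prop}\label{jordan}
For every $\lambda$ we have $\ch\overline M_\lambda=\chi_\lambda$, and $\partial$ has the same Jordan type on $\overline M_\lambda$ as $e$ has on $U_\lambda$. Consequently $\overline M_\lambda/\partial\overline M_\lambda$ vanishes in weights above $\Delta_\lambda$.
\end{prop}

\begin{proof}
The first sentence is clear for $\lambda=0$. We assume it for $\lambda$ and prove it for each $\mu$ in the multiplicity-free decomposition $U\otimes U_\lambda=\bigoplus_\mu U_\mu$. This reaches all dominant weights.

By equivariance, the restriction of $Y$ to $(U\otimes M_\square)\otimes(U_\lambda\otimes M_\lambda)$ defines an intertwining operator
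$$\Y:M_\square\otimes M_\lambda\to M'((z)),\qquad M'=\bigoplus_\mu M_\mu.$$
For fixed $0\ne w\in M_\lambda$ and large $m$, the map $u\otimes v\mapsto u_{(-m)}(v\otimes w)$ is injective on $U\otimes U_\lambda$. So every component of $\Y$ is nonzero. The coefficients of $\Y$ span a submodule, and the $M_\mu$ are irreducible and pairwise nonisomorphic. Hence these coefficients span $M'$.

Fix $k\ge1$. Let $\ell$ be an element of the graded dual of $M'$ that vanishes on $C(M')+\partial^kM'$. Put $\ell_z(v\otimes w)=\ell(\Y(v,z)w)$, a Laurent polynomial in $z$. For $a\in\W_+$, the iterate and commutator formulas give
\begin{align*}
\ell_z(a_{(-1)}v\otimes w)&=\sum_{j\ge0}z^{-j-1}\ell_z(v\otimes a_{(j)}w),\\
\ell_z(v\otimes a_{(-1)}w)&=\sum_{j\ge0}(-z)^{-j-1}\ell_z(a_{(j)}v\otimes w).
\end{align*}
The tensors on the right have smaller total weight than those on the left.

Let $B\cong\overline M_\square\otimes\overline M_\lambda$ be the tensor product of graded complements to $C(M_\square)$ and $C(M_\lambda)$. By induction on weight we obtain a linear map $r_z:M_\square\otimes M_\lambda\to B[z^{-1}]$, independent of $\ell$, such that $\ell_z=\ell_z\circ r_z$ and $r_\infty$ is the projection. Put $\nabla=\partial\otimes1+1\otimes\partial$. Choose $z_0\ne0$ such that the rank of $r_{z_0}\nabla^k|_B$ is at least that of $r_\infty\nabla^k|_B$.

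The functional $\ell_{z_0}|_B$ vanishes on the image of $r_{z_0}\nabla^k$, because $\ell\circ\partial^k=0$. It also determines $\ell$. Indeed, if it is zero, then $\ell_{z_0}(\partial^jv\otimes w)=0$ for all $j,v,w$. All derivatives of $\ell_z(v\otimes w)$ then vanish at $z_0$, so $\ell=0$. By Lemma \ref{vector} and the inductive hypothesis, $\nabla$ has the same Jordan type on $\overline M_\square\otimes\overline M_\lambda$ as $e$ has on $U\otimes U_\lambda$. We conclude that
\begin{equation}\label{nahm}
\sum_\mu\dim\overline M_\mu/\partial^k\overline M_\mu\le\sum_\mu\dim U_\mu/e^kU_\mu.
\end{equation}

Letting $k\to\infty$ and using Lemma \ref{char}, we get $\ch\overline M_\mu=\chi_\mu$ for every $\mu$. Now split $\overline M_\mu$ into graded Jordan chains. A chain of length $s$ contributes $\min(k,s)$ to $\dim\overline M_\mu/\partial^k\overline M_\mu$. It contributes at most this much to the total dimension of any $k$ consecutive weight spaces. If the $k$ weights are centered at $\Delta_\mu$ as nearly as possible, that total dimension is $\dim U_\mu/e^kU_\mu$, by $\mathfrak{sl}_2$ theory. So the reverse of \eqref{nahm} holds term by term. We thus have equality for all $\mu$ and $k$, which determines the Jordan type.

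Finally, the equality for $k=1$ says that every chain meets weight $\lfloor\Delta_\mu\rfloor$. Hence every chain starts in weight at most $\Delta_\mu$.
\end{proof}

\begin{thm}\label{minustwo}
We have $\beta(\V_{-2}(n))\le14n-3$.
\end{thm}

\begin{proof}
Each $\omega^{(i)}$ lies in $\Lambda^2U$. So $\tr X_j=\sum_i\omega^{(i)}_{(3-j)}\omega^{(i)}$ lies in the image of $\Lambda^2U\otimes\Lambda^2U$ under an equivariant map. All highest weights $\lambda$ in this image are dominated by $(2,2,0,\dots,0)$, so they satisfy $\Delta_\lambda\le\Delta_{(2,2)}=4n+2$. Therefore $\tr X_j$ belongs to
$$\mathcal M=\bigoplus_{\Delta_\lambda\le4n+2}U_\lambda^H\otimes M_\lambda\subset\V_{-2}(n).$$

By Proposition \ref{jordan}, $\mathcal M$ is spanned by products of the operators $\partial$ and $w^i_{(-m)}$, $m\ge1$, applied to homogeneous vectors $v\in\mathcal M$ of weight at most $4n+2$. Assign degree $1$ to $\partial$ and degree $m$ to $w^i_{(-m)}$. A product of degree $s$ maps $D^p$ into $D^{p+s}$ and raises the weight by at most $2ns$. To reach a weight above $6n+2$, we need $s\ge2$ if $v$ has positive weight, and $s\ge4$ if $v=\vac$. In both cases the result lies in $D^3$.

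Thus Proposition \ref{reduction} applies with $J=6n+2$. It gives the bound $2n+2(6n+2)-7=14n-3$.
\end{proof}

\section{The orbifold for arbitrary central charge}

\subsection{A uniform bound}
We use the method of Riesen \cite{R}: correlation functions satisfy differential equations with constant coefficients, and auxiliary fields force their characteristic variety to be a point. His construction for a group $G$ uses about $4|G|^2$ auxiliary fields. Cramer's rule allows us to use only $O(n^2)$.

\begin{proof}[Proof of Theorem \ref{allc}]
Put $V=\V_c$. Let $f\neq0$ be a functional on $(V^{\otimes n})_N$, $N>0$, that vanishes on derivatives and on all $a_{(-1)}w$ with $a\in V(n)_+$ and $w\in(V^{\otimes n})_+$. We show that $N\le24n^4(n+1)^3$. This suffices, since in higher weights these vectors then span $V^{\otimes n}$, and their averages over $G$ lie in $D^2((V^{\otimes n})^G)$.

Identify a word $y=(y_1,\dots,y_m)$ in the letters $1,\dots,n$ with the tensor $e_{y_1}\otimes\dots\otimes e_{y_m}\in(\CC^n)^{\otimes m}$. Define
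$$\Phi_y=f\big(L^{(y_1)}(z_1)\cdots L^{(y_m)}(z_m)\vac\big),\qquad P_y=\Phi_y\prod_{a<b}(z_a-z_b)^4,$$
and extend linearly to all tensors. Then $P_y$ is a homogeneous polynomial of degree $N+2m(m-2)$.

\emph{Step 1: a short word.} Choose a maximal set $I$ of tensor factors such that $f$ is nonzero on $V_+^{\otimes I}$, with the vacuum in the other factors. Put $s=|I|$. By maximality, $f$ vanishes on $\sum_{i\in I}a^{(i)}_{(-1)}w$ for all $a\in V_+$ and $w\in V_+^{\otimes I}$.

In the polynomial ring $\gr V^{\otimes I}$, a product of $s$ variables from one factor lies in the ideal generated by traces of positive degree. To see this, polarize $\prod_{i'\in I}(x^{(i)}-x^{(i')})=0$. So a shortest PBW monomial in $V_+^{\otimes I}$ on which $f$ is nonzero has length at most $s$ in each factor. This gives a word $y$ whose set of letters is $I$, with $\Phi_y\ne0$.

If $c\ne0$, append each missing letter to $y$ twice, and replace $I$ by $\{1,\dots,n\}$ and $s$ by $n$. The fourth order poles show that still $\Phi_y\ne0$. If $c=0$, then $V_+$ is an ideal, and we keep $I$. In both cases $y$ has length at most $n^2$, and
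\begin{equation}\label{vanish}
\Phi_{y'}=0\quad\text{if the set of letters of $y'$ strictly contains $I$.}
\end{equation}

\emph{Step 2: auxiliary fields.} Let $\epsilon\in(\CC^I)^{\otimes s}$ be a nonzero alternating tensor, and put $u=\epsilon^{\otimes(s+2)}\otimes y$. It has $m\le2n(n+1)$ positions. Let $B_0,\dots,B_{s+1}$ be the sets of positions occupied by the copies of $\epsilon$.

The coefficient of $(z-w)^{-2}$ in $L^{(i)}(z)L^{(i')}(w)$ is $2\delta_{ii'}L^{(i)}(w)$. Take this coefficient for each auxiliary position in turn, against a position of $y$ with a prescribed letter. We obtain $\Phi_y$ times a power of $2$ times any prescribed coordinate of $\epsilon^{\otimes(s+2)}$. Hence $P_u\ne0$.

\emph{Step 3: differential equations.} For a set $S$ of positions put
$$\xi_a=\frac{\partial}{\partial z_a},\qquad\xi_S=\sum_{a\in S}\xi_a,\qquad\delta_S=\sum_{i\in I}e_i^{\otimes S}.$$
Let $1\le|S|\le3$. Let $\theta$ be a word on the remaining positions that contains every letter of $I$. We claim that
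\begin{equation}\label{pde}
\xi_S^{12m}P_{\delta_S\otimes\theta}=0.
\end{equation}
By \eqref{vanish}, we may extend the sum defining $\delta_S$ to all $n$ letters. Replace $z_a$ by $z_a+t$ for $a\in S$, and expand $\Phi_{\delta_S\otimes\theta}$ at $t=\infty$. By locality and associativity, the coefficient of $t^j$ is a series whose coefficients have the form $f(x_{(-j-1)}w)$ with $x\in V(n)$. These vanish for $j\ge1$. So $P_{\delta_S\otimes\theta}$ has degree at most $4|S|(m-|S|)<12m$ in $t$, which proves \eqref{pde}.

Let $T$ be a nonempty set of positions disjoint from $B_r$, and let $i\in I$. Let $\epsilon_b$ be the contraction of the copy $\epsilon_{B_r}$ with $e_i^*$ at position $b$. Cramer's rule reads
$$\epsilon_{B_r}\otimes e_i^{\otimes T}=\sum_{b\in B_r}\delta_{T\cup\{b\}}\otimes\epsilon_b;$$
it holds because a matrix unit acts on $\epsilon$ by its trace. Put $q_r(x)=\prod_{b\in B_r}(x+\xi_b)^{12m}$. Expand all factors of $u$ other than $\epsilon_{B_r}$ into words, and apply Cramer's rule and \eqref{pde}. We find that $P_u$ is killed by the following operators.
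\begin{enumerate}
\item $q_r(\xi_a)$, for every $r$ and every $a\notin B_r$.
\item $\prod_{\{a,b\}\subset Z}q_0(\xi_a+\xi_b)$, whenever $Z$ consists of one position from each of $B_1,\dots,B_{s+1}$.
\end{enumerate}
For (2), note that in each word two positions of $Z$ carry the same letter. The condition on $\theta$ holds in (1) because some copy of $\epsilon$ is untouched, and in (2) because $y$ is untouched.

\emph{Step 4: the degree.} Suppose that the polynomials (1) and (2) have a common zero $\xi\ne0$ in $\CC^m$. Let $x$ be a coordinate of $\xi$ of largest modulus. By (1), at least two of the sets $B_r$ contain a position with coordinate $-x$. By (1) again, every $B_r$ contains a position with coordinate $x$. Then (2) shows that $-2x$ is a coordinate, which is impossible.

So the origin is the only common zero. The degrees of the polynomials are at most $d=6n^2(n+1)m$. The ideal they generate therefore contains a regular sequence of $m$ forms of degree $d$, and hence all forms of degree greater than $m(d-1)$. Since $P_u\neq0$,
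$$N\le\deg P_u\le m(d-1)<24n^4(n+1)^3.\qedhere$$
\end{proof}

\subsection{Deforming the central charge}
In a symmetrized PBW basis, $D^2\cap\V_c(n)_N$ is the column space of a finite matrix with entries in $\mathbb Q[c]$. If $N>14n-3$, Theorem \ref{minustwo} shows that this matrix is surjective at $c=-2$. Choose a maximal minor that is nonzero there.

Let $E_n$ be the set of zeros of these minors for $14n-3<N\le24n^4(n+1)^3$. It is a finite set of algebraic numbers and does not contain $-2$. Theorem \ref{allc} covers all larger $N$. Hence $\beta(\V_c(n))\le14n-3$ for $c\notin E_n$, which is the upper bound in Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{general}]
The homomorphism $\V_c(n)\to V(n)$ preserves weights, so it preserves $D^5$. By \eqref{deep}, Proposition \ref{reduction} applies with $J=4\beta(\V_c(n))$. This gives the first bound, and also the second when $c\notin E_n$.

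Now let $\alpha\in V_1$ with $\alpha_{(1)}\alpha\ne0$. For $x\in\CC$, the vector $\nu=\omega+x\,\partial\alpha\in V_2$ is a Virasoro vector, and its central charge is a polynomial of degree two in $x$. This central charge avoids $E_n$ for all but finitely many $x$. For those $x$, \eqref{deep} gives $\tr(\nu_{(3-j)}\nu)\in D^5(V(n))$ for all $j>56n$. The left side is a polynomial in $x$ and the subspace is fixed, so the same holds at $x=0$. Apply Proposition \ref{reduction} with $J=56n$.
\end{proof}

\begin{rem}
The term $n\beta(V)$ is needed. If $V$ is freely generated, the $C_2$-algebra of $V(n)$ maps onto the ring of symmetric polynomials in $n$ variables of weight $\beta(V)$. Hence $\beta(V(n))\ge n\beta(V)$.
\end{rem}

\section{Generators of low weight and the orbifold $(\V_c^{\otimes3})^{S_3}$}

\subsection{Comparison of characters}
Let $V=\V_c$ with $c$ arbitrary, and put $g_N=g_N(V(n))$.

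\begin{prop}\label{low}
We have $g_N=\gamma_N$ for $N\le2n+5$, and $g_{2n+6}\ge\gamma_{2n+6}-1$.
\end{prop}

\begin{proof}
Let $B\subset V_+$ be spanned by the PBW monomials of length at most $n$. Then $\ch(B/\partial B)=\sum\gamma_Nq^N$, and Lemma \ref{weyl} gives $g_N\le\gamma_N$.

As a graded space, $V(n)$ is the sum of the symmetric powers $S^k(V_+)$ for $0\le k\le n$. Since $V_+/B$ starts in weight $2n+2$,
$$\ch S(B)-\ch V(n)=\sum_{k>n}\ch S^k(V_+)-\ch(V_+/B)\ch S(V_+)+O(q^{4n+4}).$$
We have $\ch V_+=q^2+q^3+2q^4+2q^5+4q^6+\cdots$, and therefore
\begin{align*}
\ch S^k(V_+)&=q^{2k}(1+q+3q^2+5q^3+12q^4+\cdots)\qquad(k\ge4),\\
\ch S(V_+)&=1+q^2+q^3+3q^4+\cdots.
\end{align*}
Counting PBW monomials of length greater than $n$ gives
$$\ch(V_+/B)=q^{2n+2}(1+q+3q^2+4q^3+8q^4+\cdots).$$
The two main terms above are thus $q^{2n+2}(1+q+4q^2+6q^3+16q^4+\cdots)$ and $q^{2n+2}(1+q+4q^2+6q^3+15q^4+\cdots)$. It follows that
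\begin{equation}\label{excess}
\prod_N(q^N;q)_\infty^{-\gamma_N}=\ch S(B)=\ch V(n)+q^{2n+6}+O(q^{2n+7}).
\end{equation}
On the other hand, $\ch V(n)\le\prod_N(q^N;q)_\infty^{-g_N}$ coefficientwise. Comparing coefficients at the least $N$ with $g_N<\gamma_N$ proves both claims.
\end{proof}

The terms $k=2$ and $k=3$ show that $\gamma_{2n+6}\ge2$. So $g_{2n+6}\ge1$, and the proof of Theorem \ref{main} is complete.

\subsection{The case $n=3$}

\begin{proof}[Proof of Theorem \ref{three}]
Here
$$\sum\gamma_Nq^N=q^2+q^4+2q^6+2q^8+q^9+2q^{10}+q^{11}+3q^{12}+\cdots.$$
Proposition \ref{low} determines $g_N$ for $N\le11$ and gives $g_{12}\ge2$. By \cite[Theorem 1.1]{MPS2}, $g_N=0$ for $N>12$ and generic $c$. The argument of Section 5.2 extends this to all but finitely many $c$. It remains to show that $g_{12}\le2$ for all but finitely many $c$.

The structure constants for the field $\alpha=\sqrt{2/c}\,L$ are polynomials in $\sqrt{2/c}$. By semicontinuity of rank, it suffices to treat the limit $\V_\infty$, where $\alpha(z)\alpha(w)\sim(z-w)^{-4}$. As in \cite{MPS2}, let $\eta$ be a primitive cube root of unity, and put
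\begin{align*}
T_j&=\tfrac1{\sqrt3}\big(\alpha^{(1)}+\eta^j\alpha^{(2)}+\eta^{2j}\alpha^{(3)}\big)\qquad(j=0,1,2),\\
W_{a,b}&={:}\partial^aT_1\,\partial^bT_2{:}+{:}\partial^bT_1\,\partial^aT_2{:},\\
C_{a,b,d}&={:}\partial^aT_1\,\partial^bT_1\,\partial^dT_1{:}+{:}\partial^aT_2\,\partial^bT_2\,\partial^dT_2{:}.
\end{align*}
By classical invariant theory, $T_0$, $W_{a,b}$ and $C_{a,b,d}$ strongly generate $\V_\infty(3)$. In weight $12$, modulo their derivatives, the quadratic fields span a space of dimension one and the cubic fields a space of dimension two.

By Wick's theorem, $(W_{a,b})_{(-1)}$ acts on a cubic field as multiplication plus the derivation
$$\partial^mT_j\mapsto\frac16\Big(\frac{(-1)^a}{a+m+4}+\frac{(-1)^b}{b+m+4}\Big)\partial^{a+b+m+4}T_j\qquad(j=1,2).$$
The terms of degree five cancel in the following combination, and we obtain
\begin{multline*}
(W_{1,1})_{(-1)}C_{0,0,0}-2(W_{1,0})_{(-1)}C_{1,0,0}+(W_{0,0})_{(-1)}C_{1,1,0}\\
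=\tfrac1{180}\big(-38\,C_{6,0,0}+18\,C_{5,1,0}+15\,C_{4,1,1}\big).
\end{multline*}
Consider the functional $C_{a,b,d}\mapsto\sum_{\sigma\in S_3}x_{\sigma(1)}^ax_{\sigma(2)}^bx_{\sigma(3)}^d$ with $x=(1,-1,0)$. It vanishes on derivatives because $x_1+x_2+x_3=0$. On the expression in parentheses it takes the value $-38\cdot4-18\cdot2\neq0$. So one of the two cubic generators of weight $12$ can be removed, and $g_{12}\le2$.
\end{proof}

\begin{rem}
This relation already appears in \cite[Section 3.3]{MPS2}. There it is used to remove one of $C_{6,0,0}$, $C_{4,2,0}$, $C_{3,3,0}$, but these three fields are also linearly dependent modulo derivatives. The character comparison used there to prove minimality fails at $q^{12}$, in accordance with \eqref{excess}: we have $\dim\V_c(3)_{12}=107$, while the free character has coefficient $108$.
\end{rem}

\begin{rem}
For transcendental $c$, Theorem \ref{main} gives $2<\beta(\V_c(n))/n<14$ for all $n\ge3$. We do not know whether this ratio converges, or whether it is bounded for every algebraic $c$.
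\end{rem}

\end{document}
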